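\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\son}{\mathrm{son}}

\begin{document}

\title[Transonic shocks and an area identity]{Global Uniqueness of Steady Transonic Shocks in Plane Euler Flows by an Area Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fang, Liu and Yuan proved that three piecewise constant solutions of the steady two-dimensional full Euler system are unique among piecewise $C^1$ flows, under suitable downstream conditions and without any smallness assumption. They are the normal shock in a straight duct, the transonic shocks attached to a wedge, and a flat Mach configuration. We give a short proof of all six of their theorems.

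In subsonic flow the Jacobian of the pressure and the flow angle is nonnegative, and it vanishes only where both gradients do. Green's formula turns its integral into a line integral along the shock polar, which turns out to be zero or of the wrong sign. No elliptic theory is used.
\end{abstract}

\maketitle

\section{Introduction}

Courant and Friedrichs \cite[p.~372]{CF} asked which boundary conditions single out a steady flow that contains shocks. For plane flows with a uniform supersonic incoming stream, Fang, Liu and Yuan \cite{FLY} answered this question for three classical patterns:
\begin{itemize}
\item[(i)] the normal shock in a straight duct, finite or infinite;
\item[(ii)] the strong and the weak transonic shock attached to a wedge;
\item[(iii)] a Mach configuration that is subsonic on both sides of its contact line.
\end{itemize}
These patterns are constructed by assuming that the flow is piecewise constant. The theorems of \cite{FLY} say that this assumption follows from mild conditions downstream. Our purpose is to prove these theorems more simply.

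Most work on these patterns concerns small perturbations; see \cite{ChF,CCF,Yu} for ducts, \cite{ChenFang} for wedges, and \cite{Chen,CDY} for Mach configurations. Uniqueness in the large was obtained for potential flow in a duct by Chen and Yuan \cite{CY}, and then for the Euler system in \cite{FLY}. The ideas of \cite{FLY} have since been applied to expanding nozzles \cite{FGX}, but we know of no other proof of its theorems. That proof derives second order elliptic equations in Lagrangian coordinates. It then uses the strong maximum principle, the boundary point lemma of Finn and Gilbarg, reflection at corners and a Harnack inequality up to the boundary, and it examines each possible position of an extremum on the shock polar.

We replace all of this by an integration by parts. Let $p$ be the pressure, $\theta$ the flow angle and $\Omega$ the subsonic region. The Euler equations show that $J=p_x\theta_y-p_y\theta_x$ is a sum of squares. In the finite duct, with exit pressure $p_e$, Green's formula gives
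\[
\iint_\Omega J\,dx\,dy=\oint_{\partial\Omega}(p-p_e)\,d\theta .
\]
The walls contribute nothing because $\theta=0$ there, and the exit contributes nothing because $p=p_e$. Along the front, $(p,\theta)$ moves on a simple arc, the shock polar, and returns to its starting point. So the front contributes nothing either. Hence $J\equiv0$, and $p$ and $\theta$ are constant.

The same identity settles the wedge. For the infinite duct and the Mach configuration we add the Cauchy--Schwarz inequality. The argument needs no positive lower bound on the velocity in the infinite duct. It also proves the variant of the Mach theorem whose proof is omitted in \cite{FLY}.

Several ingredients are borrowed. The use of pressure and flow angle together with the polar comes from \cite{FLY}. The sign of $J$ is classical: it underlies the level-line arguments that go back to Nikol'skii and Taganov \cite{NT} and were developed for rotational flow by Nikol'skii, Shifrin and Rylov (see, e.g., \cite{Ry}). As we recall, Rylov also combined them with the polar to restrict the possible attached shocks. Elling \cite{El} has recently used level lines to prove univalence of the hodograph map behind irrotational bow shocks. At Mach number zero, $J$ reduces to the total curvature density used in rigidity theorems for incompressible flow; see \cite{GXX} and its references. The differential inequality in \S3.3 is of Saint-Venant type, and Step 1 of \S5 is the Courant--Lebesgue length--area argument.

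In \S2 we recall the polar and state the theorems. The area identity and the duct theorems are proved in \S3, the wedge theorems in \S4, and the Mach theorem in \S5.

\section{The Shock Polar, the Problems and the Theorems}

\subsection{The Euler System and the $p$--$\theta$ Polar}

The equations for a polytropic gas with exponent $\gamma>1$ are
\begin{equation}\label{euler}
\operatorname{div}(\rho\mathbf u)=0,\qquad
\operatorname{div}(\rho\mathbf u\otimes\mathbf u)+\nabla p=0,\qquad
\frac{q^2}{2}+\frac{c^2}{\gamma-1}=b_0 .
\end{equation}
Here $\mathbf u=(u,v)=q(\cos\theta,\sin\theta)$ and $c^2=\gamma p/\rho$, and the constant $b_0$ is fixed by the incoming flow. We write $M=q/c$ and call $s=p/\rho^\gamma$ the entropy. By Bernoulli's law, the last equation in \eqref{euler}, $M$ is a strictly decreasing function of $c$. Let $c_*$ be the value of $c$ at which $M=1$.

Consider a front $x=f(y)$ with a uniform state $U_0$ on its left. This state has pressure $p_0$, density $\rho_0$, velocity $(u_0,0)$ with $u_0>0$, and Mach number $M_0>1$. Given the entropy condition $p>p_0$, the Rankine--Hugoniot conditions determine the state on the right from the slope $\sigma=f'(y)$:
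\begin{gather}
p=P(\sigma):=p_0+\frac{2\gamma p_0}{\gamma+1}\Big(\frac{M_0^2}{1+\sigma^2}-1\Big),\qquad
\mathbf u=(u_0,0)-\frac{p-p_0}{\rho_0u_0}\,(1,-\sigma),\label{rh}\\
\rho=\rho_0R(p/p_0),\qquad R(r)=\frac{r+\mu}{\mu r+1},\qquad \mu=\frac{\gamma-1}{\gamma+1}.\label{rho}
\end{gather}
Let $\Theta(\sigma)$ be the resulting flow angle. We use these textbook facts \cite{CF}. There are numbers $0<\sigma_*<\sigma_\son$ such that:
\begin{itemize}
\item[(P1)] $M\le1$ behind the front exactly when $|\sigma|\le\sigma_\son$, and $M=1$ at $\pm\sigma_\son$. Both $c$ and $s$ behind the front increase strictly with $p$.
\item[(P2)] $\Theta$ is odd. It is strictly increasing on $[0,\sigma_*]$, and strictly decreasing and positive on $[\sigma_*,\sigma_\son]$.
\end{itemize}
Thus $\sigma\mapsto(P,\Theta)$, $|\sigma|\le\sigma_\son$, parametrizes a simple arc $\Gamma$, which we call the \emph{polar}. It meets each line $p=\mathrm{const}$ or $\theta=\mathrm{const}$ at most twice. The points with $\sigma=0,\sigma_*,\sigma_\son$ are denoted by $(p^+,0)$, $(p_*,\theta_*)$, $(p_\son,\theta_\son)$. The first is the only point of $\Gamma$ with $\theta=0$. If the incoming velocity is inclined, the same description holds in rotated axes, and $\Gamma$ is shifted in $\theta$.

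By \eqref{rh}, $\sigma=\rho_0u_0v/(p-p_0)$ is as regular as the flow. Along a front, any form $F(p,\theta)\,dp+G(p,\theta)\,d\theta$ becomes $g(\sigma)\,d\sigma$. \emph{Its integral along the front therefore depends only on the two end states $Z,Z'\in\Gamma$.} We denote it by $\int_Z^{Z'}$.

\subsection{The Problems and the Main Results}

\begin{definition}\label{def}
A \emph{transonic shock solution} has a $C^1$ front $S=\{x=f(y)\}$, taken without its endpoints, with the given uniform supersonic flow on its left and a region $\Omega$ on its right. The functions $p,\rho,u,v$ belong to $C(\overline\Omega)\cap C^1(\Omega\cup S)$. They satisfy $p,\rho,u>0$ in $\overline\Omega$, the system \eqref{euler} and $M<1$ in $\Omega$, the slip condition on the walls, and the Rankine--Hugoniot and entropy conditions on $S$.
\end{definition}

One may instead prescribe the uniform state only at the entrance. A $C^1$ supersonic flow ahead of the front, with constant entrance data and straight walls parallel to the stream, is constant. This is the usual uniqueness theorem for hyperbolic problems; see \cite{LY} and \cite[p.~216]{CCF}. The proof in \cite{FLY} starts from the same fact. Apart from this, Definition \ref{def} asks no more than is used there.

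\subsubsection{Problems A and $A'$: Ducts}
In Problem A the domain is $(-1,1)\times(0,1)$, the front joins the two walls, and $p$ equals a constant $p_e$ on the exit $x=1$. In Problem $A'$ the domain is $(-1,\infty)\times(0,1)$, and there is no exit condition. The \emph{normal shock at $t$} has the front $x=t$, followed by the constant state with $\sigma=0$.

\begin{theorem}\label{t1}
Problem A has a transonic shock solution if and only if $p_e=p^+$. A solution whose front passes through $(t,0)$ is the normal shock at $t$.
\end{theorem}

\begin{theorem}\label{t2}
A transonic shock solution of Problem $A'$ whose front passes through $(t,0)$, and which satisfies $M\le M^*<1$ in $\Omega$, is the normal shock at $t$.
\end{theorem}

\subsubsection{Problem B: A Wedge}
The domain is $\{x>0,\ y>x\tan\theta_W\}$ with $0<\theta_W\le\theta_*$, and the entrance is $x=0$. The front starts at the vertex $O=(0,0)$, so $f(0)=0$ and $0\le f(y)<y\cot\theta_W$ for $y>0$.

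The equation $\Theta(\sigma)=\theta_W$ has one root in $(0,\sigma_*]$. It defines the piecewise constant \emph{strong shock}, with pressure $p_{\rm strong}$. If $\theta_\son<\theta_W<\theta_*$, a second root in $(\sigma_*,\sigma_\son)$ defines the \emph{weak transonic shock}, with pressure $p_{\rm weak}<p_*$. Statements about the weak shock refer to this range of $\theta_W$. Limits at infinity are taken as $|(x,y)|\to\infty$ in $\overline\Omega$.

\begin{theorem}\label{t3}
A transonic shock solution of Problem B with $p(O)=p_{\rm strong}$ and $\theta\to\theta_W$ at infinity is the strong shock.
\end{theorem}

\begin{theorem}\label{t4}
A transonic shock solution of Problem B with $p(O)=p_{\rm weak}$, $\theta\to\theta_W$ at infinity, and $\limsup_{y\to\infty}p(f(y),y)<p_*$ is the weak shock.
\end{theorem}

\begin{theorem}\label{t5}
A transonic shock solution of Problem B with $p\to p(O)$ at infinity is the strong shock if $p(O)=p_{\rm strong}$, and the weak shock if $p(O)=p_{\rm weak}$.
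\end{theorem}

\subsubsection{Problem C: A Mach Configuration}
A straight incident shock $S_1$ lies in the second quadrant and ends at $O$. It separates $U_0$ from a uniform supersonic state $U_1$ with pressure $p_1>p_0$. Let $\Gamma_2$ and $\Gamma_3$ be the polars with incoming states $U_0$ and $U_1$. As in \cite{FLY}, they are assumed to meet at a single point $I=(p_m,\theta_m)$, which is subsonic on both. This point defines the piecewise constant \emph{flat Mach configuration}.

A competing solution has two fronts, $S_2=\{x=f(y),\,y<0\}$ facing $U_0$ and $S_3=\{x=f(y),\,y>0\}$ facing $U_1$. Here $f(0)=0$, and $f\ge0$ because the supersonic data are prescribed on $x=0$. We put $S=S_2\cup S_3$ and $\Omega=\{x>f(y)\}$.

A contact line $D$, that is, a streamline from $O$ to infinity across which $p$ and $\theta$ are continuous, divides $\Omega$ into $\Omega_2$ and $\Omega_3$. In each $\Omega_i$ the flow satisfies Definition \ref{def} and is $C^1$ up to $D\setminus\{O\}$. In particular $(p,\theta)(O)\in\Gamma_2\cap\Gamma_3=\{I\}$.

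\begin{theorem}\label{t6}
A solution of Problem C such that either $p\to p_m$ or $\theta\to\theta_m$ at infinity is the flat Mach configuration.
\end{theorem}

These are Theorems 2.1--2.6 of \cite{FLY}, where $w=\tan\theta$ is used in place of $\theta$. The second alternative in Theorem \ref{t6} is misprinted there as $w\to p_m$.

\section{Uniqueness in Ducts}

\subsection{Reduction to an Area Identity}

This subsection applies to all four problems. Let subscripts $\tau$ and $n$ denote derivatives in the directions $(\cos\theta,\sin\theta)$ and $(-\sin\theta,\cos\theta)$. The mass and momentum equations read
\[
(\rho q)_\tau+\rho q\,\theta_n=0,\qquad \rho q\,q_\tau+p_\tau=0,\qquad \rho q^2\theta_\tau+p_n=0 .
\]
The second of these and Bernoulli's law give $p_\tau=c^2\rho_\tau$, so $s$ is constant along streamlines. Eliminating $\rho_\tau$ and $q_\tau$ from the first gives $\rho q^2\theta_n=(1-M^2)p_\tau$. Hence
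\[
J:=p_x\theta_y-p_y\theta_x=p_\tau\theta_n-p_n\theta_\tau
=\rho q^2\Big(\theta_\tau^2+\frac{\theta_n^2}{1-M^2}\Big)
=\frac{(1-M^2)p_\tau^2+p_n^2}{\rho q^2}.
\]
Since $\rho q^2=\gamma pM^2$ and $0<M<1$, we obtain
\begin{equation}\label{J}
J\ge\gamma pM^2|\nabla\theta|^2,\qquad J\ge\frac{1-M^2}{\gamma p}\,|\nabla p|^2 .
\end{equation}

\begin{lemma}\label{rigid}
If $\iint_\Omega J\le0$, then $p$ and $\theta$ are constant in $\Omega$, the fronts are straight, and the flow is piecewise constant.
\end{lemma}

\begin{proof}
By \eqref{J}, $p$ and $\theta$ are constant. Each front thus corresponds to a single point of its polar, so it is straight and has a constant state behind it. The streamlines, including $D$, are parallel lines, and they carry the entropy from the fronts to the whole region. Finally, $p$ and $s$ determine $\rho$, and Bernoulli's law determines $q$.
\end{proof}

We use Green's formula in the form $\iint dF\wedge dG=\oint F\,dG=-\oint G\,dF$, which holds for $C^1$ functions by mollification. Since $\Omega$ lies to the right of $S$, the front is traversed downwards. We also use that the gradient of a $C^1$ function vanishes almost everywhere on each level set. Thus $J=0$ almost everywhere on each level set of $p$ or of $\theta$.

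\begin{lemma}[Area identity]\label{area}
Let $\bar p>0$ and $\bar\theta$ be constants such that $p=\bar p$ or $\theta=\bar\theta$ at each point of $\partial\Omega\setminus S$. If $\Omega$ is unbounded, assume also that $p\to\bar p$ or $\theta\to\bar\theta$ at infinity. Then $(p,\theta)$ has limits $Z^{\rm top}$, $Z^{\rm bot}$ at the upper and lower ends of each front. For every bounded continuous $\alpha\ge0$ on $(0,\infty)$,
\begin{equation}\label{id}
\iint_\Omega\alpha(p)\,J\,dx\,dy=\sum_{\rm fronts}\int_{Z^{\rm top}}^{Z^{\rm bot}}a(p)\,d\theta,
\qquad a(p)=\int_{\bar p}^p\alpha(t)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
At a finite end the limit exists by continuity. At an infinite end, the cluster set of $(p,\theta)$ is connected and lies in the intersection of the polar with a line $p=\bar p$ or $\theta=\bar\theta$. It is therefore a single point.

Let $\kappa_\varepsilon(t)=\min\{1,(|t|/\varepsilon-1)_+\}$. This function vanishes for $|t|\le\varepsilon$ and, for $t\ne0$, increases to $1$ as $\varepsilon\downarrow0$. Put
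\[
a_\varepsilon(p)=\int_{\bar p}^p\alpha(t)\kappa_\varepsilon(t-\bar p)\,dt,\qquad
b_\varepsilon(\theta)=\int_{\bar\theta}^\theta\kappa_\varepsilon(t-\bar\theta)\,dt .
\]
The form $a_\varepsilon(p)\,db_\varepsilon(\theta)$ is supported in $\{|p-\bar p|\ge\varepsilon,\ |\theta-\bar\theta|\ge\varepsilon\}$. By hypothesis, this is a compact subset of $\Omega\cup S$. Green's formula gives
\[
\iint_\Omega a_\varepsilon'(p)\,b_\varepsilon'(\theta)\,J\,dx\,dy=\int_Sa_\varepsilon(p)\,db_\varepsilon(\theta)
=\sum_{\rm fronts}\int_{Z^{\rm top}}^{Z^{\rm bot}}a_\varepsilon(p)\,b_\varepsilon'(\theta)\,d\theta .
\]
In Problem C we apply it on both sides of $D$. The two integrals along $D$ cancel, because $p$ and $\theta$ have the same traces. Now let $\varepsilon\downarrow0$, using monotone convergence on the left and bounded convergence on the polar.
\end{proof}

Unless stated otherwise we take $\alpha\equiv1$, so that $a(p)=p-\bar p$.

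\subsection{The Finite Duct: Proof of Theorem \ref{t1}}

Apply Lemma \ref{area} with $\bar p=p_e$ and $\bar\theta=0$. At both ends of the front $\theta=0$, so $Z^{\rm top}=Z^{\rm bot}=(p^+,0)$ and $\iint_\Omega J=0$. By Lemma \ref{rigid} the solution is a normal shock, and $p_e=p^+$. Conversely, if $p_e=p^+$, the normal shocks solve Problem A. \qed

\subsection{The Infinite Duct: Proof of Theorem \ref{t2}}

Fix $\varepsilon>0$ and let $b(\theta)=(|\theta|-\varepsilon)_+^2\operatorname{sgn}\theta$. Since $|\theta|<\pi/2$, we have $b^2\le2b'$. For $L>\max f$ set
\[
E(L)=\iint_{\Omega\cap\{x<L\}}\frac{b'(\theta)J}{p}\,dx\,dy=-\oint b(\theta)\,d\log p .
\]
The boundary form vanishes near the walls. Its integral along the front is zero, because the two end states coincide. Only the section $x=L$ remains. There Cauchy--Schwarz and \eqref{J} give
\[
E(L)^2\le\int_0^1 b(\theta)^2\,\frac{|\nabla p|^2}{p^2}\,dy\le CE'(L),\qquad C=\frac{2\gamma}{1-(M^*)^2}.
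\]
If $E(L_0)>0$, then $(1/E)'\le-1/C$ for all $L\ge L_0$, which is impossible for a positive function. So $E\equiv0$, and $J=0$ wherever $|\theta|>\varepsilon$. As $\varepsilon$ is arbitrary, $J=0$ almost everywhere, and Lemma \ref{rigid} applies. \qed

\section{Uniqueness for the Wedge}

In Theorems \ref{t3}--\ref{t5}, Lemma \ref{area} applies with $\bar p=p(O)$ and $\bar\theta=\theta_W$. Let $\sigma_0>0$ and $\sigma_\infty$ be the limiting slopes of the front at $O$ and at infinity. Then
\begin{equation}\label{wedge}
\iint_\Omega J\,dx\,dy=\int_{\sigma_\infty}^{\sigma_0}\big(P(\sigma)-P(\sigma_0)\big)\,\Theta'(\sigma)\,d\sigma .
\end{equation}
By Lemma \ref{rigid}, it suffices to show that the right side is not positive.

\subsection{The Strong Shock: Proof of Theorem \ref{t3}}
Here $\Theta(\sigma_\infty)=\theta_W$, and $\sigma_0$ is the smallest root of this equation. So $\sigma_\infty\ge\sigma_0$, and on $[\sigma_0,\sigma_\infty]$ we have $\Theta\ge\theta_W$ and $P'<0$. After an integration by parts, the right side of \eqref{wedge} equals $\int_{\sigma_0}^{\sigma_\infty}(\Theta-\theta_W)P'\,d\sigma\le0$. \qed

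\subsection{The Weak Shock: Proof of Theorem \ref{t4}}
Now $\Theta(\sigma_\infty)=\theta_W$ and $P(\sigma_\infty)<p_*$, so $\sigma_\infty=\sigma_0$. \qed

\subsection{Pressure Given at Infinity: Proof of Theorem \ref{t5}}
From $P(\sigma_\infty)=P(\sigma_0)$ we get $\sigma_\infty=\pm\sigma_0$. Since $f\ge0$, the limit of $f'$ cannot be negative. So again $\sigma_\infty=\sigma_0$. \qed

\section{Uniqueness of the Mach Configuration}

Lemma \ref{area} applies with $(\bar p,\bar\theta)=I$. Let $Z_i\in\Gamma_i$ be the limit of $(p,\theta)$ at the far end of $S_i$. Then
\begin{equation}\label{mach}
\iint_\Omega\alpha(p)\,J\,dx\,dy=\int_{Z_3}^{I}a(p)\,d\theta+\int_I^{Z_2}a(p)\,d\theta ,
\end{equation}
the integrals being taken along $\Gamma_3$ and $\Gamma_2$. In particular $\iint_\Omega J<\infty$.

If $Z_2=Z_3$, this point is $I$, the right side vanishes, and Theorem \ref{t6} follows from Lemma \ref{rigid}. We therefore assume $Z_2\ne Z_3$ and derive a contradiction. We write $p_i^\son$ for the sonic pressure on $\Gamma_i$, and $p_i^+$, $c_i^+$ for the pressure and sound speed behind its normal shock.

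\smallskip
{\sc Step 1.} \emph{Let $h$ be continuous in $\overline\Omega$ and locally Lipschitz in $\Omega$, with $|\nabla h|^2\le CJ$ almost everywhere outside a bounded set. Then $h$ cannot have different limits at the far ends of $S_2$ and $S_3$.}

Indeed, the circle of radius $r$ about $O$ contains an arc in $\Omega$, passing through $(r,0)$, that joins $S_2$ to $S_3$. If the limits differed, there would be $\delta>0$ such that, for almost every large $r$,
\[
\delta^2\le\Big(\int_{\rm arc}|\nabla h|\,d\ell\Big)^2\le C\pi r\int_{\rm arc}J\,d\ell .
\]
Dividing by $r$ and integrating in $r$ would give $\iint_\Omega J=\infty$.

\smallskip
{\sc Step 2.} \emph{In $\Omega_i$ we have}
\begin{equation}\label{c}
c_*^2\,\big(p/p_i^\son\big)^{1-1/\gamma}\le c^2\le(c_i^+)^2\,\big(p/p_i^+\big)^{1-1/\gamma}.
\end{equation}

Follow a streamline backwards from a point of $\Omega_i$. Along it $x$ decreases and stays nonnegative. We check that $y$ stays bounded as well. If $\theta\to\theta_m$, this holds because the slope $\tan\theta$ is bounded. If $p\to p_m$, then $\rho q\le\gamma p/c_*$ is bounded, so the stream function $\psi$, defined by $d\psi=\rho u\,dy-\rho v\,dx$, is Lipschitz on $\{x\ge0\}$. It is constant on the streamline, while $|\psi(0,y)|\to\infty$ as $|y|\to\infty$. So $y$ is bounded in this case too.

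Since $u>0$ in $\overline{\Omega_i}$, the streamline reaches $S_i$ or $D$, and $D$ is itself a streamline issuing from $O$. Every value of $s$ in $\Omega_i$ is thus taken on $S_i\cup\{O\}$. By (P1), $s$ lies between its values behind the sonic shock and the normal shock of $\Gamma_i$. Now \eqref{c} follows from $c^2=\gamma s^{1/\gamma}p^{1-1/\gamma}$.

\smallskip
{\sc Step 3.} \emph{The case $p\to p_m$.} The points $Z_2$ and $Z_3$ have the same pressure, hence different angles. Since $p_m\le p_i^+$, \eqref{c} gives $\limsup c\le c_i^+$ at infinity in $\Omega_i$. The gas behind a normal shock is not at rest, so $\liminf M>0$ by Bernoulli's law. By \eqref{J}, the function $h=\theta$ contradicts Step 1.

\smallskip
{\sc Step 4.} \emph{The case $\theta\to\theta_m$.} Now $Z_i=(p_i^\infty,\theta_m)$ with $p_2^\infty\ne p_3^\infty$. We recall the classical fact that two shocks compress a gas more than a single shock reaching the same pressure (cf.\ \cite{CF,HM}). In the notation of \eqref{rho},
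\[
R(r)R(r')-R(rr')=\frac{\mu(1-\mu)(r-1)(r'-1)(rr'-1)}{(\mu r+1)(\mu r'+1)(\mu rr'+1)}>0\qquad(r,r'>1).
\]
Take $r=p_1/p_0$ and $r'=p_3^\son/p_1$. It follows that a single shock from $U_0$ to the pressure $p_3^\son$ has $c>c_*$ behind it. Hence $p_2^\son<p_3^\son$.

Suppose first that $\max(p_2^\infty,p_3^\infty)>p_3^\son$, and choose $p'$ strictly between these two numbers. By \eqref{c}, $M$ is bounded away from $1$ on $\{p\ge p'\}$. By \eqref{J}, the function $h=\log\max(p,p')$ contradicts Step 1.

The only remaining possibility is $p_2^\infty<p_3^\infty=p_3^\son<p_m$. Since $f\ge0=f(0)$, the slope of $S_2$ at $O$ is not positive, so $\theta_m\le0$. As $I$ and $Z_2$ are distinct points of $\Gamma_2$ with the same angle, in fact $\theta_m<0$. By (P2), $p$ decreases and $\theta<\theta_m$ along the open arc from $I$ to $Z_2$.

In the present case Lemma \ref{area} allows any $\bar p$. Use \eqref{mach} with $\bar p=p_3^\son$ and $\alpha(p)=(\bar p-p)_+$. Then $a=0$ on $\Gamma_3$, and an integration by parts gives
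\[
0\le\int_I^{Z_2}a(p)\,d\theta=-\int_I^{Z_2}(\theta-\theta_m)\,\alpha(p)\,dp<0 .
\]
This contradiction completes the proof of Theorem \ref{t6}. \qed

\begin{remark}
When $p\to p_m$, the only alternative to $Z_i=I$ is the mirror image of $I$ on $\Gamma_i$. In \cite[\S5]{FLY} this is excluded by reference to the wedge, where the front would then cross the entrance line. That reason applies to $S_2$. It does not obviously apply to $S_3$: the stream ahead of $S_3$ is inclined, so the mirror image of a nearly normal reflected shock can still lie in $x>0$. Steps 1--3 cover this case too.
\end{remark}

\end{document}
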